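\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\label}
\newcommand{\no}{\nonumber}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cp}{Cap}

\allowdisplaybreaks
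\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Spectral Shift Function of a Dilute Medium]{The Born and Lenz
Formulas for Krein's Spectral Shift Function in Media of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Krein's spectral shift function $\xi(\lambda)$, to leading
order and at a fixed positive energy, for every weak or dilute medium in
$\bbR^d$, $d\geq2$. For a potential $V$ of arbitrary sign with
$|V|\leq\varkappa(-\Delta+\lambda)$, $\varkappa\leq 1/4$, we prove
$|\xi(\lambda)-\rho(\lambda)\int V|\leq
C\varkappa^\gamma\rho(\lambda)\int|V|$, where $\rho$ is the free density
of states. For obstacles and nonnegative potentials we prove the
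corresponding formula of Lenz, in which a capacity replaces $\int V$. The
constants $C,\gamma>0$ depend on $d$ only. In particular, they are
independent of the number and the arrangement of the scatterers, although
the Born series may diverge and the medium may open Bragg gaps. The same
argument shows that the spectral shift function of an arbitrary compact
obstacle or compactly supported nonnegative potential is bounded above and
below by constant multiples of $\rho(\lambda)$ times its
$\lambda$-capacity. This is false for $d=1$.

The proofs combine the averaged index formula of Gesztesy and Makarov with
a decomposition of the Helmholtz resolvent into Volterra operators and an
interaction Morawetz estimate for reflection kernels.
\end{abstract}

\maketitle

\section{Introduction} \lb{s1}

We begin by fixing our notation. Hilbert spaces are complex and separable,
and scalar products are linear in the second argument. We write
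$\calB_1$, $\calB_2$, $\calB_\infty$ for the trace class, Hilbert--Schmidt,
and compact operators, $\|\cdot\|_1$ for the trace norm, and $\|\cdot\|_2$
for both the Hilbert--Schmidt and the $L^2$-norm. The number of singular
values of $T$ exceeding $s$ is $n(s,T)$, and $T^\top$ is the transpose of
an operator in an $L^2$-space. For self-adjoint $T$ we put
$\Xi(T)=E_T((-\infty,0))$ and denote by $n_\pm(T)$ the dimensions of its
positive and negative spectral subspaces. Further, $D=-i\nabla$ and
$\la x\ra=(1+|x|^2)^{1/2}$. Throughout, $d\geq2$. The letters $C,c,\gamma$
denote positive constants that depend on $d$ only and may change from line
to line.

Let $H_0=-\Delta$ in $L^2(\bbR^d)$, and let $H$ arise from $H_0$ by adding
a compactly supported potential $V$ and imposing Dirichlet conditions on a
compact, possibly empty, set $K$. The spectral shift function
$\xi(\lambda)=\xi(\lambda,H_0,H)$ is determined for a.e.~$\lambda$ by
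\begin{equation} \lb{1.1}
\tr(e^{-tH_0}-e^{-tH})=t\int_\bbR d\lambda\,e^{-t\lambda}\xi(\lambda),
\quad t>0.
\end{equation}
It measures how many states the perturbation pushes across the energy
$\lambda$. The free density of states is
\begin{equation} \lb{1.2}
\rho(\lambda)=\rho\,\lambda^{d/2-1},\quad
\rho=2^{-1}(2\pi)^{-d}|S^{d-1}|.
\end{equation}

Our first principal result (Theorem~\ref{t5.1}) concerns bounded potentials
of arbitrary sign. If $K=\emptyset$ and
$\varkappa_\lambda=\||V|^{1/2}(H_0+\lambda)^{-1}|V|^{1/2}\|\leq1/4$, then
\begin{equation} \lb{1.3}
\bigg|\xi(\lambda)-\rho(\lambda)\int V\bigg|\leq
C\varkappa_\lambda^\gamma\,\rho(\lambda)\int|V|.
\end{equation}
Note that $\varkappa_\lambda\leq\|V\|_\infty/\lambda$.

The second (Theorem~\ref{t5.3}) concerns arbitrary $K$ and $V\geq0$.
Introduce the equilibrium potential, the capacity, and a local density by
\begin{equation} \lb{1.4}
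\phi_\lambda=1-\lambda(H+\lambda)^{-1}1,\quad
\Cp_\lambda=\lambda\int\phi_\lambda,\quad
\eps_\lambda=\sup_B\frac1{|B|}\int_B\phi_\lambda\in[0,1],
\end{equation}
where $B$ runs over the balls of radius $\lambda^{-1/2}$. Equivalently,
$\Cp_\lambda$ is the infimum of
$\int(|\nabla\phi|^2+\lambda\phi^2+V(1-\phi)^2)$ over the functions $\phi$
equal to $1$ near $K$. We prove
\begin{equation} \lb{1.5}
|\xi(\lambda)-\rho(\lambda)\Cp_\lambda|\leq
C\eps_\lambda^\gamma\,\rho(\lambda)\Cp_\lambda
\end{equation}
and, with no smallness assumption at all,
\begin{equation} \lb{1.6}
c\,\rho(\lambda)\Cp_\lambda\leq\xi(\lambda)\leq
C\rho(\lambda)\Cp_\lambda .
\end{equation}
For instance, $N$ hard spheres of radius $a$ in $\bbR^3$ that are small and
dilute on the scale $1/k$ have $\xi(k^2)\approx Nka/\pi$, however large $N$
is and however they are placed (Corollary~\ref{c5.4}).

The point of \eqref{1.3}, \eqref{1.5}, and \eqref{1.6} is that they involve
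no average over the energy or over configurations, and no dependence on the
size of the medium. They are not perturbative statements. For a small
constant potential on a ball of radius $R$, the Birman--Schwinger operator
at energy $\lambda+i0$ has norm of order $\|V\|_\infty R/\sqrt\lambda$,
which we allow to be arbitrarily large. In one dimension, coherent
backscattering can indeed cancel almost the entire spectral shift
(Remark~\ref{r5.5}). We show that for $d\geq2$ no arrangement of scatterers
can do this.

The paper is organized as follows. Section~\ref{s2} starts from the
averaged Fredholm index of Gesztesy and Makarov \cite{GM00}. We show that
their single Cauchy variable may be replaced by several independent ones,
evaluate the average for Volterra operators, and prove that it is almost
additive for almost orthogonal perturbations. Section~\ref{s3} contains the
main analytic step, and the only one requiring $d\geq2$: a weak medium
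cannot send waves back to more than a small fraction of its own scatterers.
In Section~\ref{s4} we split the Helmholtz resolvent into one-way pieces,
each of them a Volterra operator, and prove that they are almost orthogonal.
Section~\ref{s5} derives \eqref{1.3}, \eqref{1.5}, and \eqref{1.6}.

We close with some remarks on earlier work. The function $\xi$ goes back to
Lifshits \cite{Li52} and Krein \cite{Kr53}; see \cite{BY93} for a survey.
Its representation as an averaged index is due to Pushnitski \cite{Pu98}
for perturbations of one sign and to \cite{GM00} in general, and was
extended to relatively trace class perturbations in \cite{Pu01}. Pointwise
upper bounds for Schr\"odinger operators were obtained by Sobolev
\cite{So93} and Pushnitski \cite{Pu99b}, and integral bounds in
\cite{Pu99a}. For high energy asymptotics with a fixed obstacle we refer to
\cite{JK78}, \cite{Me88}, and for the use of capacity in obstacle scattering
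to \cite{DM99}, \cite{St94}. The closest predecessor of \eqref{1.3} is the
positive density Lieb--Thirring inequality of Frank, Lewin, Lieb, and
Seiringer \cite{FLLS13}. It controls the error of the first order
approximation, uniformly in the size of the medium, for the
\emph{integral} $\int_{-\infty}^\lambda\xi$, and it too fails for $d=1$.
The shift of energy levels by a capacity or scattering length was proposed
by Lenz \cite{Le29} and Fermi \cite{Fe34}; in a fixed bounded region it is
the subject of \cite{Ka74}, \cite{RT75}. The classical sources of our tools
are indicated where they are used.

\section{Averaged Indices and Volterra Operators} \lb{s2}

Let $J=J^*=J^{-1}$ act in a Hilbert space $\calH$; the cases $J=\pm I$ are
allowed. Put $\calS=\{aJ+b\,|\,a,b\in\bbR,\ a>|b|\}$, so that
$\Xi(S)=\Xi(J)$ for $S\in\calS$. For $Y=Y^*\in\calB_\infty$ the difference
$\Xi(S+Y)-\Xi(S)$ is compact, and we define
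\begin{equation} \lb{2.1}
\iota(S,Y)=\ind(\Xi(S+Y),\Xi(S)).
\end{equation}
Here $\ind(P,Q)=\dim(\ran P\cap\ker Q)-\dim(\ker P\cap\ran Q)$ is the index
of a pair of projections. It obeys the chain rule for projections with
compact differences \cite{ASS94}.

\begin{lemma} \lb{l2.1}
Let $S_j\in\calS$, $Y_j=Y_j^*\in\calB_\infty$, and suppose
$S_1+Y_1\leq S_2+Y_2+F$ with $F=F^*$ of finite rank. Then
$\iota(S_2,Y_2)\leq\iota(S_1,Y_1)+\rank F$. In particular, for self-adjoint
compact $Y,Z$ and $0<\tau<\|S^{-1}\|^{-1}$,
\begin{equation} \lb{2.2}
\iota(S+\tau,Y)-n(\tau,Z)\leq\iota(S,Y+Z)\leq\iota(S-\tau,Y)+n(\tau,Z).
\end{equation}
\end{lemma}
\begin{proof}
Let $P_j=\Xi(S_j+Y_j)$. By the chain rule,
$\iota(S_2,Y_2)-\iota(S_1,Y_1)\leq\dim(\ran P_2\cap\ker P_1)$. On this
subspace the form of $S_2+Y_2$ is negative definite and that of $S_1+Y_1$
is nonnegative. Hence the form of $F$ is positive definite there.
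\end{proof}

From now on $\bt,\bt_1,\bt_2,\dots$ are independent random variables with
the Cauchy density $\pi^{-1}(1+t^2)^{-1}$. For $X=A+iB$ with
$A=A^*\in\calB_\infty$ and $0\leq B\in\calB_1$ we set
\begin{equation} \lb{2.3}
\Phi(S,X)=\bbE\,\iota(S,A+\bt B).
\end{equation}
This is the averaged index that is identified in \cite[Sect.~4]{GM00} with
the trindex of a pair of $\Xi$-operators. It is finite by \eqref{2.2} and
the elementary bound
\begin{equation} \lb{2.4}
\bbE\,n(\tau,\bt T)\leq2\|T\|_1/(\pi\tau),\quad T\in\calB_1.
\end{equation}
Part (ii) of the next lemma is a version of the classical trace identities
for dissipative Volterra operators, cf.~\cite{GK70}.

\begin{lemma} \lb{l2.2}
(i) If $B=B_1+\dots+B_N$ with $B_j\geq0$, then
\begin{equation} \lb{2.5}
\Phi(S,X)=\bbE\,\iota(S,A+\bt_1B_1+\dots+\bt_NB_N).
\end{equation}
(ii) If $X\in\calB_2$ and $S^{-1}X$ is quasinilpotent for all $S\in\calS$,
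then
\begin{equation} \lb{2.6}
\Phi(S,X)=\pi^{-1}\tr(S^{-1}B).
\end{equation}
\end{lemma}
\begin{proof}
Assume first $\dim\calH<\infty$. For $\eps>0$ and $\Im z_j\geq0$ let
\[
f(z)=\pi^{-1}\Im\tr\log\Big(S+\sqrt\eps+i\eps+A+\sum z_jB_j\Big)-n_-(S),
\]
with arguments taken in $[0,\pi]$. This function is bounded, continuous,
and pluriharmonic in the interior. The Poisson formula, applied once along
the diagonal and once in each variable separately, gives
\[
\bbE f(\bt,\dots,\bt)=f(i,\dots,i)=\bbE f(\bt_1,\dots,\bt_N).
\]
For real $z$ one has $f(z)\to\iota(S,A+\sum z_jB_j)$ as $\eps\downarrow0$.
This proves (i). It also shows that
$\pi\Phi(S,X)=\Im\tr(\log(S+X)-\log S)$ whenever $S+X$ is invertible. If
$S+sX$ is invertible for $0\leq s\leq1$, differentiation in $s$ yields
\begin{equation} \lb{2.7}
\pi\Phi(S,X)=\tr(S^{-1}B)-\Im\int_0^1ds\,s\tr((S+sX)^{-1}XS^{-1}X).
\end{equation}

In general, choose finite-rank projections $P_k\uparrow I$ commuting with
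$J$, and let $Y$ be either $A+\bt B$ or $A+\sum\bt_jB_j$. By \eqref{2.4},
$\bbE\,n(\tau,Y-P_kYP_k)\to0$ for every $\tau>0$. Hence \eqref{2.2} implies
\[
\bbE\,\iota(S+2\tau,Y)\leq\limsup_{k\to\infty}\bbE\,\iota(S+\tau,P_kYP_k)
\leq\bbE\,\iota(S,Y).
\]
Since $\iota(S+2\tau,Y)\uparrow\iota(S,Y)$ as $\tau\downarrow0$, the middle
term tends to $\bbE\,\iota(S,Y)$, and (i) follows. Under the assumptions of
(ii) we apply \eqref{2.7} to $S+\tau$ and $P_kXP_k$ for large $k$. As
$P_kXP_k\to X$ in $\calB_2$, the last trace tends, uniformly in $s$, to
$\tr((I+sZ)^{-1}Z^2)$ with $Z=(S+\tau)^{-1}X$. This vanishes by Lidskii's
theorem, and $\tau\downarrow0$ gives \eqref{2.6}.
\end{proof}

\begin{lemma} \lb{l2.3}
Let $Y_1,\dots,Y_N$ be self-adjoint and compact, and put
\[
\Pi_j=E_{|Y_j|}((\tau,\infty)),\quad
\calD=\tau^{-2}\sum_{j\neq l}\|\Pi_jJ\Pi_l\|_2^2.
\]
There is a constant $C_N$, depending on $N$ only, such that for
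$0<C_N\tau\leq1/2$ and $|\theta|\leq2\tau$,
\begin{equation} \lb{2.8}
\sum_j\iota(J+C_N\tau,Y_j)-\calD\leq\iota\Big(J+\theta,\sum_jY_j\Big)
\leq\sum_j\iota(J-C_N\tau,Y_j)+\calD.
\end{equation}
\end{lemma}
\begin{proof}
Define $\calP f=(\Pi_jf)_j\in\bigoplus_j\ran\Pi_j$ and the invertible
matrix $\calY=\bigoplus_jY_j|_{\ran\Pi_j}$, so that
$\calP^*\calY\calP=\sum Y_j\Pi_j$. Restrict to a finite-dimensional
$J$-invariant subspace containing all $\ran\Pi_j$, and compute the inertia
of $\left(\begin{smallmatrix}S&\calP^*\\ \calP&-\calY^{-1}
\end{smallmatrix}\right)$ from each of its two Schur complements. This gives
\begin{equation} \lb{2.9}
\iota\Big(S,\sum_jY_j\Pi_j\Big)=n_+(\calY^{-1}+\calP S^{-1}\calP^*)
-n_+(\calY),\quad S\in\calS.
\end{equation}
Take $S=J-(N+2)\tau$. By Lemma~\ref{l2.1} the middle term in \eqref{2.8} is
at most \eqref{2.9}. Now $\|S^{-1}-J\|\leq2(N+2)\tau$ and
$\|\calP\|^2\leq N$, and the off-diagonal part of $\calP J\calP^*$ has at
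most $\calD$ singular values exceeding $\tau$. Thus, with $C'=2N(N+2)+1$,
\[
\calP S^{-1}\calP^*\leq\bigoplus_j\Pi_j(J+C'\tau)\Pi_j+F,\quad
\rank F\leq\calD.
\]
Using \eqref{2.9} for each $j$ separately, we bound \eqref{2.9} by
$\sum_j\iota((J+C'\tau)^{-1},Y_j\Pi_j)+\calD$. Since
$(J+C'\tau)^{-1}+Y_j\Pi_j\geq J-(2C'+1)\tau+Y_j$, the upper bound follows
with $C_N=2C'+1$. The lower bound is obtained by reversing all
inequalities, starting from $S=J+(N+2)\tau$.
\end{proof}

\section{A Dispersive Estimate for Reflection Kernels} \lb{s3}

In this section $\nu=d-1\geq1$ and $x=(t,y)\in\bbR\times\bbR^\nu$. We fix a
smooth, real, radial function $\eta$ on $\bbR^\nu$ with Hessian
$\eta''\leq-I$ and
\begin{equation} \lb{3.1}
\eta(q)=(1-|q|^2)^{1/2}\quad\text{for }|q|^2\leq1-(8d)^{-1}.
\end{equation}

\begin{hypothesis} \lb{h3.1}
Let $0\leq W\in L^1(\bbR^d)$ and $m=\int W$, and assume
$\int_BW\leq\eps\leq1$ for every unit ball $B$. Let $U(t)=U(t)^\top$ and
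$F(t)$ be kernels in $L^2(\bbR^\nu\times\bbR^\nu)$ whose Fourier transforms
are supported in $\{|q|\leq1,\ |q'|\leq1\}$. Assume that $U$ is locally
absolutely continuous in $t$ and that
\begin{gather}
\partial_tU=i(\eta(D_y)+\eta(D_{y'}))U+F+F^\top, \lb{3.2}\\
\|U(t)\|_2^2\leq m,\quad\|U(t;y,\cdot)\|_2\leq1,\quad
\|F(t;y,\cdot)\|_2\leq W(t,y). \lb{3.3}
\end{gather}
\end{hypothesis}

In Section~\ref{s4}, $U(t)$ will describe the reflection by the part of the
medium on one side of the hyperplane with coordinate $t$, and $U(t;y,y)$
will be the amplitude for a return to the point $(t,y)$.

We use the total momentum $P=q+q'$ and the relative momentum $r=(q-q')/2$,
which is dual to $z=y-y'$. For $0<\kappa\leq1$ and
$\psi\in C_0^\infty(\bbR^\nu\times(\bbR^\nu\backslash\{0\}))$, let
$u_\psi(t,y)$ be obtained by applying the Fourier multiplier
$\psi(P,r/\kappa)$ to $U(t)$ and setting $y'=y$. The symbol in \eqref{3.2}
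is $\Omega(P,r)=\eta(P/2+r)+\eta(P/2-r)$. By Taylor's formula,
\begin{equation} \lb{3.4}
\Omega(P,\kappa r)=\omega(P)+\kappa^2\Omega_\kappa(P,r),\quad
\omega(P)=2\eta(P/2),\quad|\nabla_r\Omega_\kappa|\geq2|r|,
\end{equation}
where all derivatives of $\Omega_\kappa$ are locally bounded, uniformly in
$\kappa$.

The second estimate below is a positive commutator estimate in the spirit
of Kato \cite{Ka66} and of the interaction Morawetz inequalities of
\cite{CKSTT04}, \cite{PV09}. It is essential that its right-hand side is
linear in $m$.

\begin{lemma} \lb{l3.2}
Assume Hypothesis~\ref{h3.1}. Uniformly in $\kappa,t,Y$, and for $\psi$ in
a bounded subset of
$C_0^\infty(\bbR^\nu\times(\bbR^\nu\backslash\{0\}))$,
\begin{gather}
|u_\psi|\leq C,\quad\int_{|y-Y|\leq1/\kappa}dy\,|u_\psi(t,y)|^2\leq C,
\lb{3.5}\\
\int_{\bbR^d}dx\,|u_\psi(x)|^2\leq C\kappa^{\nu-2}m\leq C\kappa^{-1}m.
\lb{3.6}
\end{gather}
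\end{lemma}
\begin{proof}
One has $u_\psi(t,y)=\iint da\,dz\,k(a,z)U(t;y-a+z/2,y-a-z/2)$, where
$|k(a,z)|\leq C_N\kappa^\nu\la a\ra^{-N}\la\kappa z\ra^{-N}$ for all $N$.
By the Cauchy--Schwarz inequality and \eqref{3.3}, the integral in
\eqref{3.5} is at most
\[
C\kappa^\nu\iint dy\,dy'\,\la\kappa(y-Y)\ra^{-d}|U(t;y,y')|^2\leq C.
\]
The pointwise bound follows because $u_\psi(t,\cdot)$ has Fourier support
in $|P|\leq2$.

To prove \eqref{3.6} we may assume, by \eqref{3.4} and a fixed partition of
unity, that $\psi$ is supported in a ball on which one derivative, say
$\partial_{r_1}\Omega_\kappa$, has modulus at least $c$. Let $\calM$ act on
Fourier transforms in the variable $r_1$, the other variables being fixed,
with the Hermitian principal value kernel
\begin{equation} \lb{3.7}
\frac{\overline{\psi(P,r/\kappa)}\,\psi(P,r'/\kappa)}
{i(\Omega(P,r)-\Omega(P,r'))}
=\frac{\sigma(P,r/\kappa,r_1'/\kappa)}{i\kappa(r_1-r_1')},\quad
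r'=(r_1',r_2,\dots,r_\nu).
\end{equation}
The functions $\sigma$ form a bounded subset of $C_0^\infty$. Writing
$\sigma$ as a Fourier integral, we see that $\kappa\calM$ is an integral,
against a measure of mass at most $C$, of operators $T\sgn(z_1)T'$, where
$T$ and $T'$ are translations of $\bbR^{2\nu}$. These operators preserve
the norms of $L^2$, $L^\infty_yL^2_{y'}$, and $L^\infty_{y'}L^2_y$.
Therefore \eqref{3.3} and the symmetry of $U$ give
\[
|(U,\calM U)|\leq C\kappa^{-1}m,\quad
|(F+F^\top,\calM U)|\leq C\kappa^{-1}\int dy\,W(t,y).
\]
The commutator $i[\Omega,\calM]$ has the kernel
$\overline{\psi(P,r/\kappa)}\psi(P,r'/\kappa)$. Integrating the identity
\[
(d/dt)(U,\calM U)=-(U,i[\Omega,\calM]U)+2\Re(F+F^\top,\calM U)
\]
over $t$, we obtain
\[
\int dt\,dP\,dr_2\cdots dr_\nu\,
\bigg|\int dr_1\,\psi(P,r/\kappa)\widehat U(t;P,r)\bigg|^2\leq
C\kappa^{-1}m.
\]
Up to a constant, $\widehat u_\psi(t,P)=\int dr\,\psi(P,r/\kappa)\widehat
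U(t;P,r)$. The variables $r_2,\dots,r_\nu$ range over a set of measure at
most $C\kappa^{\nu-1}$, so \eqref{3.6} follows from the Cauchy--Schwarz
inequality.
\end{proof}

For $d\geq4$ the first bound in \eqref{3.6} can be summed over dyadic
$\kappa$. For $d=2,3$ it cannot, and we also exploit the dispersion in the
total momentum. The last step of the following proof borrows the idea of
the Hal\'asz--Montgomery large value method \cite{Mo71}.

\begin{theorem} \lb{t3.3}
Assume Hypothesis~\ref{h3.1}. Then
\begin{equation} \lb{3.8}
\int dt\,dy\,W(t,y)|U(t;y,y)|\leq C\eps^cm.
\end{equation}
\end{theorem}
\begin{proof}
Fix an even $\psi_0\in C_0^\infty(\bbR^\nu\backslash\{0\})$ with
$\sum_\kappa\psi_0(r/\kappa)=1$ for $0<|r|\leq1$, where $\kappa$ runs over
$2^{-j}$, $j\geq0$. A cutoff equal to $1$ on $|P|\leq2$ is understood. Then
$U(t;y,y)$ is the sum over $\kappa$ of the functions $u=u_{\psi_0}$, and it
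suffices to prove
\begin{equation} \lb{3.9}
\int W|u|\leq C\min\{(\eps/\kappa)^{1/2},\kappa^c\}\,m.
\end{equation}
By \eqref{3.2} and \eqref{3.4},
\begin{gather}
\partial_tu=i\omega(D)u+g+f,\quad g=i\kappa^2u_{\Omega_\kappa\psi_0},
\lb{3.10}\\
f(t,y)=2\kappa^\nu\int dz\,\check\psi_0(\kappa z)F(t;y+z/2,y-z/2). \no
\end{gather}
Lemma~\ref{l3.2} applies to $u$ and to $\kappa^{-2}g$. With
$\pi_Y(y)=\la\kappa(y-Y)\ra^{-d}$, the Cauchy--Schwarz inequality in the
second variable of $F$ gives
\begin{equation} \lb{3.11}
|(h,f(t))|\leq C\kappa^\nu\int dY\,W(t,Y)\|\pi_Yh\|_2,\quad
h\in L^2(\bbR^\nu).
\end{equation}

Partition $\bbR^d$ into cells $Q=I\times\Box$, where $I$ is an interval of
length $s=\kappa^{-3/4}$ and $\Box$ is a cube of side $1/\kappa$ with
center $Y_Q$. Put
\[
m_Q=\int_QW,\quad\widetilde m_Q=\int_{I\times\bbR^\nu}W\pi_{Y_Q},\quad
\ell=\kappa^{-1/(8d)},
\]
and note that $\sum_Q\widetilde m_Q\leq Cm$. We call $Q$ \emph{heavy} if
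$\widetilde m_Q>\kappa^{1/8-\nu}$. Any other cell is \emph{medium} if
$m_Q>\ell^{1/2}$, and \emph{light} otherwise.

\emph{Step 1: weighted $L^2$-bounds.} We claim
\begin{equation} \lb{3.12}
\int_QW|u|^2\leq C\eps s,\quad\int_{\bbR^d}W|u|^2\leq C\eps\kappa^{-1}m.
\end{equation}
For $I_0=[j,j+1]$ let $h=\int_{I_0}dt\,(|u|+|g|+|f|)$. Since $u$ has
Fourier support in $|P|\leq2$, equation \eqref{3.10} implies
$|u(t,y')|^2\leq C(\la\cdot\ra^{-d}*h^2)(y)$ for $t\in I_0$ and
$|y'-y|\leq1$. Hence
$\int_{I_0\times\Box}W|u|^2\leq C\eps\int\pi_{Y_Q}h^2$. By \eqref{3.11},
\[
\int_{I_0}dt\,\|f(t)\|_{L^2(\Box)}\leq
C\kappa^\nu\int_{I_0\times\bbR^\nu}W\pi_{Y_Q}.
\]
The right-hand side is at most $C$, and its sum over all $I_0$ and $\Box$
is at most $Cm$. Together with Lemma~\ref{l3.2} this gives
$\|h\|_{L^2(\Box)}\leq C$ for all $\Box$, and
$\sum_{I_0}\|h\|_2^2\leq C\kappa^{-1}m$. Thus \eqref{3.12} holds. Its second
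part implies the first bound in \eqref{3.9}.

\emph{Step 2: heavy cells.} There are at most $C\kappa^{7/8}m$ of them. By
\eqref{3.12} they contribute at most
$m^{1/2}(Cs\kappa^{7/8}m)^{1/2}=C\kappa^{1/16}m$ to $\int W|u|$.

\emph{Step 3: focusing waves.} Fix a real even $\varphi$ with
$\widehat\varphi\in C_0^\infty$ such that $\varphi*h=h$ whenever $h$ has
Fourier support in $|P|\leq2$. For $x=(\tau,X)$ put
$\varphi_x(t)=e^{i(t-\tau)\omega(D)}\varphi(\cdot-X)$. By \eqref{3.10},
\begin{equation} \lb{3.13}
u(x)=(\varphi_x(t),u(t))+\int_t^\tau dt'\,(\varphi_x(t'),g(t')+f(t')).
\end{equation}
The Hessian of $\omega$ is nondegenerate. Stationary and nonstationary
phase therefore give $\|\varphi_x(t)\|_2\leq C$ and, for all $N$,
\begin{align}
|\varphi_x(t,y)|&\leq C_N\la y-X\ra^{-N}
&&\text{if }|y-X|\geq C|t-\tau|, \lb{3.14}\\
|(\varphi_x(t),\varphi_{x'}(t))|&\leq C\la x-x'\ra^{-1/2}
&&\text{for all }x,x', \lb{3.15}\\
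|(\varphi_x(t),\varphi_{x'}(t))|&\leq C_N\la x-x'\ra^{-N}
&&\text{if }|X-X'|\geq C|\tau-\tau'|. \lb{3.16}
\end{align}
If $L\geq1/\kappa$ and $|t-\tau|\leq L$, then \eqref{3.11} and \eqref{3.14}
yield
\begin{equation} \lb{3.17}
|(\varphi_x(t),f(t))|\leq C\kappa^\nu\int dY\,W(t,Y)\la(Y-X)/L\ra^{-d}.
\end{equation}

\emph{Step 4: medium cells.} Let $Q=I\times\Box$ be medium, fix $t\in I$,
and let $x\in Q$. By \eqref{3.5}, \eqref{3.14}, and \eqref{3.17} with
$L=1/\kappa$, the integral in \eqref{3.13} is bounded by
$C(s\kappa^2+\kappa^\nu\widetilde m_Q)\leq C\kappa^{1/8}$. Thus
\[
\int_QW|u|\leq|(h,u(t))|+C\kappa^{1/8}m_Q,\quad
h=\int_Qdx\,W(x)e^{i\arg u(x)}\varphi_x(t).
\]
For $R\geq1$ one has
$\int_Qdx'\,W(x')\la x-x'\ra^{-1/2}\leq CR^d+R^{-1/2}m_Q$. Choosing
$R=m_Q^{1/(d+1)}$, we infer from \eqref{3.15} that
$\|h\|_2\leq Cm_Q^{1-1/(4d+4)}$. By \eqref{3.14}, the $L^1$-norm of $h$
outside a fixed multiple of $\Box$ is at most $C\kappa m_Q$. Now
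\eqref{3.5} and $m_Q>\ell^{1/2}$ give $|(h,u(t))|\leq C\kappa^cm_Q$. Hence
the medium cells contribute at most $C\kappa^cm$.

\emph{Step 5: light cells.} In each closed cell choose a point
$x_Q=(\tau_Q,X_Q)$ at which $|u|$ is maximal, and write
$\varphi_Q=\varphi_{x_Q}$. Let $T=\ell/\kappa$ and
$\calQ_t=\{Q\,|\,\tau_Q-T\leq t\leq\tau_Q\}$. Given $Q$, at most $C$ points
$x_{Q'}$ lie within distance $s$ of $x_Q$, and at most $C\ell^\nu R/s$ lie
within distance $R$ for $s\leq R\leq CT$. We use \eqref{3.15} for these
points and \eqref{3.16} for the remaining ones. For $Q\in\calQ_t$ this gives
\[
\sum_{Q'\in\calQ_t}|(\varphi_Q(t),\varphi_{Q'}(t))|\leq
C+C\ell^\nu T^{1/2}/s\leq C+C\ell^d\kappa^{1/4}\leq C.
\]
By Schur's test for the Gram matrix,
\begin{equation} \lb{3.18}
\sum_{Q\in\calQ_t}|(\varphi_Q(t),h)|^2\leq C\|h\|_2^2,\quad
h\in L^2(\bbR^\nu).
\end{equation}
Moreover, \eqref{3.17} with $L=T$ gives
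\begin{equation} \lb{3.19}
\sum_{Q\in\calQ_t}|(\varphi_Q(t),f(t))|\leq
C\kappa^\nu\ell^\nu\frac Ts\int dY\,W(t,Y)\leq
C\kappa^{5/8}\int dY\,W(t,Y).
\end{equation}
Average \eqref{3.13} over $t\in[\tau_Q-T,\tau_Q]$ and multiply by
$|u(x_Q)|\leq C$. One obtains
\[
|u(x_Q)|^2\leq C\int_{\tau_Q-T}^{\tau_Q}dt\,\big(T^{-1}|(\varphi_Q,u)|^2
+T|(\varphi_Q,g)|^2+|(\varphi_Q,f)|\big).
\]
Summing over $Q$ by means of \eqref{3.18}, \eqref{3.19}, and \eqref{3.6},
\[
\sum_Q|u(x_Q)|^2\leq C(T^{-1}\kappa^{-1}+T\kappa^3+\kappa^{5/8})m\leq
Cm/\ell.
\]
Hence the light cells contribute at most
\[
\sum_{Q\text{ light}}m_Q|u(x_Q)|\leq(\ell^{1/2}m)^{1/2}(Cm/\ell)^{1/2}
=C\ell^{-1/4}m.
\]
This completes the proof of \eqref{3.9}.
\end{proof}

\section{The Averaged Index of the Helmholtz Resolvent} \lb{s4}

\begin{hypothesis} \lb{h4.1}
Let $0\leq w\in L^1(\bbR^d)\cap L^\infty(\bbR^d)$, $m=\int w$, and
$\eps=\sup_B\int_Bw$, the supremum taken over unit balls. Let $J$ be
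multiplication by a measurable function with values $\pm1$.
\end{hypothesis}

For a bounded function $g$ on $\bbR^d$ we denote by $[g]$ the
Hilbert--Schmidt operator with kernel $w(x)^{1/2}g(x-x')w(x')^{1/2}$. By
Schur's test and direct integration,
\begin{equation} \lb{4.1}
\|[g]\|\leq CM\eps,\quad\|[g]\|_2^2\leq CM^2\eps m\quad
\text{if }|g(x)|\leq M\la x\ra^{-d-1}.
\end{equation}
Fix a radial $\beta\in C_0^\infty(\bbR^d)$ with $0\leq\beta\leq1$ and
$\beta(p)=1$ for $|p|\leq2$. Let $G$ be the convolution kernel with symbol
\begin{equation} \lb{4.2}
\beta(p)^2\big((p^2-1-i0)^{-1}-(p^2+1)^{-1}\big).
\end{equation}
Our aim is to compute $\Phi(J,[G])$.

Let $e$ be one of the $2d$ signed coordinate vectors. Write $x=(t,y)$ and
$p=(p_e,q)$, where $t=x\cdot e$ and $p_e=p\cdot e$. Given a smooth function
$0\leq b\leq1$ on $S^{d-1}$ supported in the cap $\{p_e>(4d)^{-1/2}\}$, put
$a(q)=b(\eta(q),q)/(2\eta(q))$ on the projection of the cap, and $a=0$
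elsewhere. The \emph{one-way Green's function}
\begin{equation} \lb{4.3}
G_b(t,y)=i\,1_{t>0}\,(2\pi)^{-\nu}\int dq\,a(q)e^{i(t\eta(q)+y\cdot q)}
\end{equation}
has the symbol $a(q)(p_e-\eta(q)-i0)^{-1}$, whose imaginary part is
$\pi b(p)\delta(p^2-1)$. Hence $0\leq\Im[G_b]\in\calB_1$. Put
$\rho_b=2^{-1}(2\pi)^{-d}\int_{S^{d-1}}b$.

\begin{lemma} \lb{l4.2}
Assume Hypothesis~\ref{h4.1}. Then, for $S\in\calS$ and $\tau>0$,
\begin{gather}
\Phi(S,[G_b])=\rho_b\int S^{-1}w, \lb{4.4}\\
\bbE\,n(\tau,\Re[G_b]+\bt\Im[G_b])\leq2\rho_bm/\tau,\quad
n(\tau,[G_b])\leq Cm/\tau. \lb{4.5}
\end{gather}
\end{lemma}
\begin{proof}
The function $G_b$ is bounded and vanishes for $t<0$, and $S$ is a
multiplication operator. Thus
$\|(S^{-1}[G_b])^k\|_2\leq(C\|S^{-1}\|m)^k/(k-1)!$, and \eqref{2.6} gives
\eqref{4.4}. The cases $J=\pm I$, $S=\pm\tau$ give the first bound in
\eqref{4.5}. Write $[G_b]=A+iB$. Each of the inequalities $A+\bt B\leq A$
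and $A+\bt B\geq A$ holds with probability at least $1/2$, so that
$n(\tau,A)\leq4\rho_bm/\tau$. Finally, $n(\tau,B)\leq\pi\rho_bm/\tau$.
\end{proof}

Let $0<\delta\leq1/4$. Choose an even smooth function
$0\leq\vartheta\leq1$, equal to $1$ on $[-1+2\delta,1-2\delta]$ and
supported in $[-1+\delta,1-\delta]$, whose $k$th derivative is
$O(\delta^{-k})$. On the sphere put
\[
b_e(p)=1_{p_e>0}\prod_{l=1}^\nu\vartheta(q_l/p_e)^2,\quad
b_e'=\Big(1-\sum_{e'}b_{e'}\Big)\zeta_e,
\]
where $\{\zeta_e\}$ is a fixed smooth partition of unity subordinate to the
caps. The $b_e$ have disjoint supports, the $4d$ functions $b_e,b_e'$ add
up to $1$, and $\rho_{b_e'}\leq C\delta$.

\begin{lemma} \lb{l4.3}
The function $G-\sum_e(G_{b_e}+G_{b_e'})$ has a real symbol and is bounded
by $C\delta^{-C}\la x\ra^{-d-1}$. The same bound holds for $G_{b_e}$ outside
the convex cone $\Gamma_e=\{(t,y)\,|\,\max_l|y_l|<t\}$.
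\end{lemma}
\begin{proof}
Extend each of the $4d$ functions $b$ homogeneously of degree zero. Let
$\chi_0\in C_0^\infty(\bbR)$ be real, equal to $1$ near $0$, and supported
so close to $0$ that \eqref{3.1} applies on the support of
$\chi_0(|p|-1)b(p)$. Up to a real function in $C_0^\infty$, the symbol
\eqref{4.2} is the sum over $b$ of
\[
\frac{h(p)}{p_e-\eta(q)-i0},\quad
h(p)=\frac{\chi_0(|p|-1)b(p)}{p_e+\eta(q)},\quad h(\eta(q),q)=a(q).
\]
Subtracting the symbol of $G_b$ leaves
\[
\frac{h(p)-a(q)\chi_0(p_e-\eta(q))}{p_e-\eta(q)}
-a(q)\frac{1-\chi_0(p_e-\eta(q))}{p_e-\eta(q)}.
\]
The first term lies in $C_0^\infty$, with derivatives bounded by powers of
$1/\delta$. The second has the kernel $k(t)\int dq\,a(q)
e^{i(t\eta(q)+y\cdot q)}$, where $k$ is bounded and rapidly decreasing, and
the integral is $O(\delta^{-C}\la t\ra^{d+1}\la y\ra^{-d-1})$. This proves
the first assertion.

On the support of the function $a$ associated with $b_e$ one has
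$|\partial_l\eta|=|q_l|/\eta\leq1-\delta$. If $0<t\leq|y_l|$ with $|y_l|$
maximal, the $q_l$-derivative of the phase in \eqref{4.3} therefore has
modulus at least $\delta|y_l|\geq c\delta|x|$. Repeated integration by
parts gives the second assertion.
\end{proof}

Next we introduce $Z_e=-i[G_{b_e}]$ and $R_e=Z_e(I+Z_e)^{-1}$. Since
$\Re Z_e\geq0$, one has $\|(I+Z_e)^{-1}\|\leq1$ and
$\Re R_e-R_e^*R_e=(I+Z_e^*)^{-1}(\Re Z_e)(I+Z_e)^{-1}\geq0$. The same
applies to $Z_e^*$. Together with \eqref{4.5} this gives
\begin{equation} \lb{4.6}
R_e^*R_e\leq\Re R_e,\quad R_eR_e^*\leq\Re R_e,\quad\|R_e\|\leq1,\quad
\|R_e\|_2^2\leq Cm.
\end{equation}
Below, each occurrence of $T^\#$ stands for either $T$ or $T^*$.

\begin{lemma} \lb{l4.4}
Assume Hypothesis~\ref{h4.1} with $\eps\leq1$. Then
\begin{equation} \lb{4.7}
\|R_e^\#JR_{e'}^\#\|_2^2\leq C\delta^{-C}\eps^cm,\quad e\neq e'.
\end{equation}
\end{lemma}
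\begin{proof}
By \eqref{4.6} the left-hand side is at most
$\tr((\Re R_e)J(\Re R_{e'})J)$. It thus suffices to estimate the four traces
$\tr(R_e^\#JR_{e'}^\#J)$.

Suppose $e'\neq-e$. Let $Z_e^0=-i[1_{\Gamma_e}G_{b_e}]$. By
Lemma~\ref{l4.3} and \eqref{4.1}, $\|Z_e-Z_e^0\|\leq C\delta^{-C}\eps$. We
may assume that this is at most $1/2$, since otherwise \eqref{4.7} follows
from \eqref{4.6}. Then $R_e^0=Z_e^0(I+Z_e^0)^{-1}$ satisfies
\[
\|R_e-R_e^0\|_2^2\leq4\|Z_e-Z_e^0\|_2^2\leq C\delta^{-C}\eps m.
\]
The Volterra series $R_e^0=-\sum_{k\geq1}(-Z_e^0)^k$ shows that the kernel
of $R_e^0$ vanishes unless $x-x'\in\Gamma_e$. The cones $\pm\Gamma_e$ do not
meet the cones $\pm\Gamma_{e'}$. Hence the four traces vanish when $R$ is
replaced by $R^0$, and \eqref{4.7} follows.

Suppose $e'=-e$. Then $G_{b_{-e}}(x)=G_{b_e}(-x)$, so that
$R_{-e}=R^\top$ with $R=R_e$. The kernel of $R$ vanishes for $t<t'$, and
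therefore $\tr(RJ(R^\top)^*J)=0$. Up to complex conjugation, only
$\tr(RJR^\top J)$ remains. In $L^2(\bbR^\nu)$ define the real operators
\[
\chi=a(D)^{1/2},\quad L(t)=\chi\,w(t,\cdot)^{1/2},\quad
v(t)=L(t)L(t)^*,\quad v_J(t)=L(t)J(t,\cdot)L(t)^*,
\]
and let $\calU(t,t')$, $t\geq t'$, be the contractions solving
$\partial_t\calU=(i\eta(D)-v(t))\calU$, $\calU(t',t')=I$. The
operator-valued kernel of $Z_e$ is
$1_{t>t'}L(t)^*e^{i(t-t')\eta(D)}L(t')$. By Duhamel's formula, that of $R$
is $1_{t>t'}L(t)^*\calU(t,t')L(t')$. Consequently,
\begin{gather}
\tr(RJR^\top J)=\int dt\,dy\,J(t,y)w(t,y)(\chi U_0(t)\chi)(y,y),
\lb{4.8}\\
U_0(t)=\int_{-\infty}^tdt'\,\calU(t,t')v_J(t')\calU(t,t')^\top. \no
\end{gather}
From $\partial_{t'}\|\calU(t,t')^*h\|_2^2=2\|L(t')^*\calU(t,t')^*h\|_2^2$
we get $\int dt'\,\|L(t')^*\calU(t,t')^*h\|_2^2\leq\|h\|_2^2/2$. By complex
conjugation the same holds with $\calU^\top$ in place of $\calU^*$. Hence
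$\|U_0(t)\|\leq1/2$ and
$\|U_0(t)\|_2^2\leq\|U_0(t)\|\,\|U_0(t)\|_1\leq Cm$. Moreover,
\[
\partial_tU_0=(i\eta(D)-v)U_0+U_0(i\eta(D)-v)+v_J.
\]
Thus $U=\chi U_0\chi$ is symmetric and solves \eqref{3.2} with
$F=a(D)\,w\,(\tfrac12J\chi-\chi U_0)\chi$. The rows of the kernels of $U$
and of $(\tfrac12J\chi-\chi U_0)\chi$ have $L^2$-norm at most $C$, and the
convolution kernel of $a(D)$ is bounded by $C\delta^{-C}\la y\ra^{-d}$.
After multiplying $U$ and $F$ by $c\delta^C$, Hypothesis~\ref{h3.1}
therefore holds with $W=c(w+\la\cdot\ra^{-d}*w)$, the convolution taken in
$y$. Theorem~\ref{t3.3} bounds \eqref{4.8} by $C\delta^{-C}\eps^cm$.
\end{proof}

We can now prove the estimate on which all our applications rest.

\begin{theorem} \lb{t4.5}
Assume Hypothesis~\ref{h4.1} and let $|\theta|\leq1/2$. Then
\begin{equation} \lb{4.9}
\bigg|\Phi(J+\theta,[G])-\rho\int Jw\bigg|\leq
C(|\theta|+\eps^\gamma+\eps)\,m.
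\end{equation}
\end{theorem}
\begin{proof}
Enumerate the operators $[G_{b_e}]$, $[G_{b_e'}]$ as $X_1,\dots,X_{4d}$, and
put $Y_j=\Re X_j+\bt_j\Im X_j$. By Lemma~\ref{l4.3} and \eqref{4.1},
$E=[G]-\sum X_j$ is self-adjoint and $\|E\|_2^2\leq C\delta^{-C}\eps m$. By
\eqref{2.5},
\[
\Phi(J+\theta,[G])=\bbE\,\iota\Big(J+\theta,E+\sum_jY_j\Big).
\]
With $\delta=1/4$, \eqref{2.2} and \eqref{4.5} bound the modulus of this
expression by $\bbE\,n(1/4,E+\sum Y_j)\leq C(1+\eps)m$. Hence we may assume
that $|\theta|$ and $\eps$ are small.

Let $\tau\geq|\theta|$ be small and positive, take $\delta=\tau^4$, and
define $\Pi_j$ as in Lemma~\ref{l2.3}. By \eqref{4.4},
\[
\sum_j\bbE\,\iota(J\pm C\tau,Y_j)=\rho\int(J\pm C\tau)^{-1}w
=\rho\int Jw+O(\tau m).
\]
Therefore, by \eqref{2.2} and Lemma~\ref{l2.3}, the left-hand side of
\eqref{4.9} is at most
\begin{equation} \lb{4.10}
C\tau m+\tau^{-2}\|E\|_2^2+\tau^{-2}\sum_{j\neq l}
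\bbE\|\Pi_jJ\Pi_l\|_2^2.
\end{equation}
We claim
\begin{equation} \lb{4.11}
\bbE\|\Pi_jJ\Pi_l\|_2^2\leq C(\tau^3+\tau^{-C}\eps^c)m,\quad j\neq l.
\end{equation}
Always $\|\Pi_jJ\Pi_l\|_2^2\leq\min\{\rank\Pi_j,\rank\Pi_l\}$. If $X_j$ or
$X_l$ comes from some $b_e'$, the expectation is thus at most
$C\delta m/\tau=C\tau^3m$ by \eqref{4.5}.

Now let $X_j=iZ_e$ and $X_l=iZ_{e'}$ with $e\neq e'$, and put
$\Lambda=\tau^{-4}$. Since $\Pi_l$ is independent of $\bt_j$, the event
$|\bt_j|>\Lambda$ contributes at most
$\Lambda^{-1}\bbE\rank\Pi_l\leq C\tau^3m$. The same holds for the event
$|\bt_l|>\Lambda$. Outside these events, $Y_jJY_l$ is a linear combination,
with coefficients bounded by $\Lambda^2$, of the four operators
\[
Z_e^\#JZ_{e'}^\#=(I+Z_e^\#)\,R_e^\#JR_{e'}^\#\,(I+Z_{e'}^\#).
\]
By \eqref{4.5}, each outer factor is the sum of an operator of norm at most
$2\Lambda$ and one of rank at most $Cm/\Lambda$. Moreover, the inverse of
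$Y_j$ on $\ran\Pi_j$ has norm at most $1/\tau$, and likewise for $l$.
Lemma~\ref{l4.4} therefore gives
\[
\Pi_jJ\Pi_l=T_1+T_2,\quad\rank T_1\leq C\tau^4m,\quad
\|T_2\|_2^2\leq C\tau^{-C}\eps^cm.
\]
As $\Pi_jJ\Pi_l$ is a contraction that coincides with $T_2$ on $\ker T_1$,
its squared Hilbert--Schmidt norm is at most $\rank T_1+\|T_2\|_2^2$. This
proves \eqref{4.11}.

Thus \eqref{4.10} is at most $C(\tau+\tau^{-C}\eps^c)m$. It remains to take
$\tau=\max\{|\theta|,\eps^\gamma\}$ with $\gamma$ sufficiently small.
\end{proof}

\section{Applications to the Spectral Shift Function} \lb{s5}

Let $V$ be real, bounded, and compactly supported, $H=H_0+V$, and
$J=\sgn(V)$, with $J=1$ where $V=0$. Then
\begin{equation} \lb{5.1}
\xi(\lambda)=\Phi\big(J,|V|^{1/2}(H_0-\lambda-i0)^{-1}|V|^{1/2}\big)
\quad\text{for a.e. }\lambda>0.
\end{equation}
This is the formula of \cite[Sect.~5]{GM00} in the version of \cite{Pu01}.
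That version requires $|V|^{1/2}(H_0+1)^{-1/2}\in\calB_\infty$,
$|V|^{1/2}E_{H_0}(I)\in\calB_2$ for bounded intervals $I$, and
$e^{-H}-e^{-H_0}\in\calB_1$, all of which hold here. The right-hand side of
\eqref{5.1} is defined for every $\lambda>0$, and we estimate it for every
$\lambda$. Replacing $V$ by $\lambda^{-1}V(\lambda^{-1/2}\,\cdot)$ reduces
this to the case $\lambda=1$. There we write
\begin{equation} \lb{5.2}
(H_0-1-i0)^{-1}=G_-+G+G_\infty,\quad G_-=(H_0+1)^{-1}.
\end{equation}
The operator $G_\infty$ has the symbol $2(1-\beta^2)/(|p|^4-1)$, so that
\begin{equation} \lb{5.3}
0\leq G_\infty\leq G_-,\quad G_\infty\leq4G_-^2.
\end{equation}

\begin{theorem} \lb{t5.1}
Let $d\geq2$, let $V$ be real, bounded, and compactly supported, and put
$\varkappa_\lambda=\||V|^{1/2}(H_0+\lambda)^{-1}|V|^{1/2}\|$. Then, for
a.e.~$\lambda>0$ with $\varkappa_\lambda\leq1/4$,
\begin{equation} \lb{5.4}
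\bigg|\xi(\lambda,H_0,H_0+V)-\rho(\lambda)\int V\bigg|\leq
C\varkappa_\lambda^\gamma\,\rho(\lambda)\int|V|,
\end{equation}
where $C$ and $\gamma>0$ depend on $d$ only.
\end{theorem}
\begin{proof}
Let $\lambda=1$ and $w=|V|$. Testing the form inequality
$w\leq\varkappa_1(H_0+1)$ on a bump function shows that
$\eps\leq C\varkappa_1$. By \eqref{5.1}--\eqref{5.3} and Lemma~\ref{l2.1},
\[
\Phi(J+2\varkappa_1,[G])\leq\xi(1)\leq\Phi(J,[G]).
\]
Now apply Theorem~\ref{t4.5}.
\end{proof}

We turn to repulsive perturbations of arbitrary strength.

\begin{hypothesis} \lb{h5.2}
Let $d\geq2$, let $K\subset\bbR^d$ be compact, and let
$0\leq V\in L^1(\bbR^d)$ have compact support. Let $H$ be the form sum of
$V$ and the Dirichlet Laplacian on $\bbR^d\backslash K$. The semigroup and
the resolvent of $H$ are extended by zero to $K$.
\end{hypothesis}

The difference of the semigroups is then of trace class \cite{St94}, so that
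$\xi$ is defined by \eqref{1.1}. We use the notation \eqref{1.4}.

\begin{theorem} \lb{t5.3}
Assume Hypothesis~\ref{h5.2}. Then, for a.e.~$\lambda>0$,
\begin{gather}
|\xi(\lambda,H_0,H)-\rho(\lambda)\Cp_\lambda|\leq
C\eps_\lambda^\gamma\,\rho(\lambda)\Cp_\lambda, \lb{5.5}\\
c\,\rho(\lambda)\Cp_\lambda\leq\xi(\lambda,H_0,H)\leq
C\rho(\lambda)\Cp_\lambda, \lb{5.6}
\end{gather}
where $c$, $C$, and $\gamma$ are positive and depend on $d$ only.
\end{theorem}
\begin{proof}
Since $\eps_\lambda\leq1$, the upper bound in \eqref{5.6} follows from
\eqref{5.5}. In Steps 1--3 we assume that $K=\emptyset$, $V$ is bounded, and
$\lambda=1$.

\emph{Step 1: the equilibrium measure.} Let $\phi=\phi_1$ and
$\mu=V(1-\phi)$. Then $0\leq\phi\leq1$, $\phi=G_-\mu$, and
$\int\mu=\int\phi=\Cp_1$. The kernel of $G_-$ is positive. Hence
$\int_B\mu\leq C\int_B\phi\leq C\eps_1$ for unit balls $B$, and Schur's test
gives
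\begin{equation} \lb{5.7}
\mu^{1/2}G_-\mu^{1/2}\leq\phi\leq1.
\end{equation}
Put $\sigma=\|\mu^{1/2}G_-^2\mu^{1/2}\|\leq1$. For $R\geq1$ one has
$G_-^2\leq R^{-2}G_-+\beta(D/R)$. By \eqref{5.7} and \eqref{4.1},
$\sigma\leq R^{-2}+CR^d\eps_1$. Thus
\begin{equation} \lb{5.8}
\sigma\leq C\eps_1^{2/(d+2)},\quad
\int\phi^2=(\mu,G_-^2\mu)\leq\sigma\Cp_1.
\end{equation}
With $\calC=I+V^{1/2}G_-V^{1/2}$ and $G_\bt=\Re G+\bt\Im G$, formula
\eqref{5.1} reads
\begin{equation} \lb{5.9}
\xi(1)=\bbE\,n_-\big(\calC+V^{1/2}(G_\bt+G_\infty)V^{1/2}\big).
\end{equation}

\emph{Step 2: lower bounds.} Multiply the operator in \eqref{5.9} on both
sides by $(1-\phi)^{1/2}$, which does not increase $n_-$. By \eqref{5.7} and
\eqref{5.3} the result is at most $1+4\sigma+\mu^{1/2}G_\bt\mu^{1/2}$. For
$0<\alpha\leq(1+4\sigma)^{-1}$, Theorem~\ref{t4.5} with $w=\alpha\mu$ and
$J=I$ therefore gives
\[
\xi(1)\geq\Phi(I,[G])\geq\alpha\big(\rho-C(\alpha\eps_1)^\gamma\big)\Cp_1.
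\]
The choice $\alpha=(1+4\sigma)^{-1}$ and \eqref{5.8} give the lower bound
contained in \eqref{5.5}. A sufficiently small constant $\alpha\leq1/5$
gives the lower bound in \eqref{5.6}.

\emph{Step 3: upper bound.} Put $L=V^{1/2}\calC^{-1/2}$. Dropping
$G_\infty\geq0$ in \eqref{5.9}, we get $\xi(1)\leq\bbE\,n_-(I+L^*G_\bt L)$.
Let $u\in\ran\beta(D)$ and split $u=(1-\phi)u+\phi u$. By the
Cauchy--Schwarz inequality,
\[
|(V^{1/2}f,u)|^2\leq(f,\calC f)\int\big(V(1-\phi)^2|u|^2
+|\nabla(\phi u)|^2+|\phi u|^2\big),\quad f\in L^2.
\]
Since $(H_0+1)\phi=\mu$, integration by parts turns the last integral into
$\int(\mu|u|^2+\phi^2|\nabla u|^2)$. Moreover,
$|\nabla u|^2\leq C\la\cdot\ra^{-d-1}*|u|^2$. Consequently,
\[
\beta(D)LL^*\beta(D)\leq\beta(D)w\beta(D),\quad
w=\mu+C\la\cdot\ra^{-d-1}*\phi^2.
\]
By Douglas' lemma \cite{Do66}, $\beta(D)L=\beta(D)w^{1/2}T$ with a
contraction $T$. It follows that $L^*GL=T^*[G]T$. Indeed, this is clear if
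$i0$ in \eqref{4.2} is replaced by $is$, $s>0$, and the corresponding
kernels converge boundedly and pointwise as $s\downarrow0$. Since
$I\geq T^*T$, we conclude $\xi(1)\leq\Phi(I,[G])$. By \eqref{5.8},
$\int w\leq(1+C\sigma)\Cp_1$, and $\int_Bw\leq C\eps_1$ for unit balls.
Theorem~\ref{t4.5} now gives the upper bound contained in \eqref{5.5}.

\emph{Step 4: general $V$ and $K$.} Let $x_s$ be the Brownian motion
generated by $\Delta$, and let $M_t$ equal $\exp(-\int_0^tds\,V(x_s))$ if
the path avoids $K$ up to time $t$, and $0$ otherwise. By the Feynman--Kac
formula,
\begin{gather}
\phi_\lambda(x)=\int_0^\infty dt\,\lambda e^{-\lambda t}\,\bbE_x(1-M_t)
\quad\text{for a.e. }x, \no\\
\tr(e^{-tH_0}-e^{-tH})=(4\pi t)^{-d/2}\int dx\,\bbE^t_{x,x}(1-M_t),
\lb{5.10}
\end{gather}
where $\bbE^t_{x,x}$ refers to the Brownian bridge. Let $K_j$ be the open
$(1/j)$-neighborhood of $K$, and consider the bounded potentials
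$V_{j,k}=\min\{V,k\}+k1_{K_j}$, without an obstacle. As $k\to\infty$ and
then $j\to\infty$, their functionals $M_t$ converge to that of $(V,K)$ on
every path. All the differences $1-M_t$ vanish unless the path meets a fixed
ball before time $t$. By dominated convergence, the equilibrium potentials
converge in $L^1$. Hence $\Cp_\lambda$ and $\eps_\lambda$ converge, with
bounds that are locally uniform in $\lambda>0$. The traces \eqref{5.10}
converge as well. By the continuity theorem for Laplace transforms, the
nonnegative measures $\xi(\lambda,H_0,H_0+V_{j,k})d\lambda$ converge vaguely
to $\xi(\lambda,H_0,H)d\lambda$. Integrating the inequalities for $V_{j,k}$
against nonnegative functions in $C_0^\infty((0,\infty))$ and passing to the
limit completes the proof.
\end{proof}

For hard spheres, \eqref{5.5} becomes the statement of Lenz \cite{Le29} and
Fermi \cite{Fe34} that all levels are shifted by $4\pi a$ times the density
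of the spheres.

\begin{corollary} \lb{c5.4}
Consider balls of radius $a$ in $\bbR^3$ whose centers have mutual distances
at least $r\geq4a$, and put $\delta(k)=ka+a/(k^2r^3)$. \\
(i) If $K$ is a union of $N$ such balls and $V=0$, then for a.e.~$k$ with
$\delta(k)\leq1$,
\begin{equation} \lb{5.11}
|\xi(k^2)-Nka/\pi|\leq C\delta(k)^\gamma Nka.
\end{equation}
(ii) Let the centers form a stationary point process of intensity
$\mathfrak n$, and let $\mathcal N$ be the integrated density of states of
the Dirichlet Laplacian outside the balls. Then for all $k$ with
$\delta(k)<1$,
\begin{equation} \lb{5.12}
\bigg|\mathcal N(k^2)-\frac{k^3}{6\pi^2}+\frac{\mathfrak nka}{\pi}\bigg|
\leq C\delta(k)^\gamma\,\mathfrak nka.
\end{equation}
\end{corollary}
\begin{proof}
At $\lambda=k^2$, the ball with center $x_j$ has the equilibrium potential
$\phi^j(x)=\min\{1,a|x-x_j|^{-1}e^{-k(|x-x_j|-a)}\}$ and the capacity
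$4\pi a(1+ka+k^2a^2/3)$. Comparison with an integral gives
$\sum_{j\neq l}\phi^j\leq Ca/(k^2r^3)$ on the $l$th ball. By the maximum
principle,
$(1+C\delta(k))^{-1}\sum_j\phi^j\leq\phi_\lambda\leq\sum_j\phi^j$. Thus
$\Cp_\lambda=4\pi aN(1+O(\delta(k)))$. A ball of radius $1/k$ contains at
most $C(1+(kr)^{-3})$ centers, so that $\eps_\lambda\leq C\delta(k)$. Since
$\rho(k^2)=k/(4\pi^2)$, (i) follows from \eqref{5.5}.

For (ii), recall that $\int e^{-t\lambda}d\mathcal N(\lambda)$ is the
expected diagonal value of the heat kernel. Let $\xi_\Lambda$ belong to the
balls centered in a cube $\Lambda$. By \eqref{5.10} and stationarity, the
Laplace transform of the expectation of $|\Lambda|^{-1}\xi_\Lambda$
converges to that of $\lambda^{3/2}/(6\pi^2)-\mathcal N(\lambda)$ as
$\Lambda\uparrow\bbR^3$. As in Step~4 above, (i) implies \eqref{5.12} for
a.e.~$k$. The monotonicity of $\mathcal N$ extends it to all $k$.
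\end{proof}

\begin{remark} \lb{r5.5}
(i) The restriction $d\geq2$ is necessary. For $d=1$ and
$K=\{0,\pi,\dots,N\pi\}$ one computes
\[
\xi(k^2)=\tfrac12+N(k-\lfloor k\rfloor).
\]
Thus $\xi(k^2)\leq3/2$ for $1<k<1+1/N$, whereas $\Cp_{k^2}$ is of order $N$.
By monotonicity the same upper bound holds for the comb
$g\sum_{j=0}^N\delta(x-j\pi)$, however small $g>0$ is, although its Born
term is of order $gN$. \\
(ii) The words ``for a.e.~$\lambda$'' only reflect the definition of $\xi$.
The quantities $\varkappa_\lambda$, $\Cp_\lambda$, and $\eps_\lambda$ are
continuous in $\lambda$. Hence Theorem~\ref{t5.3}, and Theorem~\ref{t5.1}
for $\varkappa_\lambda<1/4$, hold at every point of continuity of $\xi$,
and for its one-sided limits wherever these exist. \\
(iii) The exponent $\gamma$ produced by our proof is small, and we have not
determined its optimal value.
\end{remark}

\end{document}
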